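\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Weakly amenable groups]{An elementary construction of weakly
amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self--contained proofs of Osin's two theorems on
non--amenable groups whose regular representations are not uniformly
isolated from the trivial one. In particular, we obtain a $2$--generated
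infinite periodic Kazhdan group of this kind without hyperbolic groups
or small cancellation theory.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a discrete group $G$ is amenable if and only if it satisfies
F\o lner's condition: for every finite $S\subseteq G$ and every
$\varepsilon>0$, some finite non--empty set $F\subseteq G$ satisfies
$|sF\bigtriangleup F|\le\varepsilon|F|$ for all $s\in S$. Nilpotent
groups are amenable, and groups with a non--abelian free subgroup are
not.

For a finite generating set $S$ of $G$, put
$$
\alpha(G,S)=\inf_{\|v\|=1}\ \max_{s\in S}\|sv-v\|,
$$
where $G$ acts on the vectors $v\in\ell^2(G)$ by left translations. By
Hulanicki's theorem \cite{H}, $G$ is amenable exactly when
$\alpha(G,S)=0$. Let $\alpha(G)$ be the infimum of $\alpha(G,S)$ over
all finite generating sets $S$.

\begin{definition}[\cite{Osin}]
A finitely generated group $G$ is {\it weakly amenable} if
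$\alpha(G)=0$.
\end{definition}

(The term has a different meaning in operator algebras.) Shalom
\cite{Sh} asked whether such a group must be amenable. Osin \cite{Osin}
found two kinds of counterexamples: certain HNN--extensions, and an
infinite periodic group with property (T). His proof for the second kind
rests on three substantial results. These are Ol'shanskii's small
cancellation theory over hyperbolic groups \cite{O1}, the existence of
amenable limits of non--elementary hyperbolic groups \cite{Osin2}, and
the existence of non--elementary hyperbolic Kazhdan groups, such as
uniform lattices in $Sp(n,1)$.

The purpose of this note is to prove both theorems without these tools.
Apart from the facts on amenability recalled above, we need only
Britton's lemma, linear algebra, and basic properties of unitary
representations.

\section{Main results}

The following are Theorems 2.1 and 2.3 of \cite{Osin}.

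\begin{theorem}\label{HNN}
Let $\lambda$ and $\mu$ be commuting injective endomorphisms of a
finitely generated abelian group $A$. Assume that the set
$\lambda(A)\cup\mu(A)$ generates $A$ but is not equal to $A$. Then the
finitely generated group
$$
G=\langle A,t\; :\; t^{-1}\lambda(a)t=\mu(a),\ a\in A\rangle
$$
is weakly amenable and is not amenable.
\end{theorem}

\begin{example}
For coprime $p,q$ with $|p|,|q|\ge 2$, the theorem covers the
Baumslag--Solitar group $G=\langle a,t : t^{-1}a^pt=a^q\rangle$. The
proof shows that $t$ and $a^{p^n}$ generate $G$ and that
$\alpha(G,\{t,a^{p^n}\})\le\sqrt{2/(n+1)}$.
\end{example}

A group has {\it property (T)} if each of its unitary representations
with almost invariant unit vectors has a non--zero invariant vector.

\begin{theorem}\label{main}
Some infinite periodic group $Q$ with two generators is weakly amenable
and has property (T). Such a group is not amenable.
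\end{theorem}

\begin{corollary}
A weakly amenable group without non--abelian free subgroups need not be
amenable.
\end{corollary}

Weak amenability comes, in both theorems, from one averaging argument
(Lemma \ref{avg}). The group $Q$ is $\EL_5(R)$, the group generated by
the elementary $5\times5$ matrices over a certain $2$--generated algebra
$R$ over $\mathbb F_7$. We arrange that $M_5(R)$ is algebraic, which
makes $Q$ periodic. We also arrange that $R$ is a $k\times k$ matrix
algebra for arbitrarily large $k$, which makes $Q$ infinite and weakly
amenable. The new step is Lemma \ref{key}, which reconciles these two
requirements by a dimension count.

Let us indicate the origin of the other ingredients. Lemma \ref{avg} is
a finite form of the usual proof that amenable--by--cyclic groups are
amenable. We apply it to the generating sets implicit in \cite{Osin};
for a treatment of Baumslag--Solitar groups in terms of F\o lner sets,
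see \cite{ABL}. Property (T) for $\EL_m$ over finitely generated rings
is due to Ershov and Jaikin-Zapirain \cite{EJ}. We need only an easy
case, and include their argument for it, which develops an idea of
Dymara and Januszkiewicz \cite{DJ}. The contrast between generating a
matrix group by block matrices and generating it by a long cycle and
transvections appears in \cite[Section 6.3]{EJ} and \cite{Mim}.

Obtaining periodic groups from algebraic algebras is Golod's idea
\cite{Gol}. Periodic infinite Kazhdan groups were also constructed by
Ershov \cite{Er}, and recently from elementary matrices in \cite{OAI}.
The count in Lemma \ref{key} is in the spirit of \cite{Gol,LSm}, and the
module used there is Sch\"utzenberger's minimal linear representation
\cite{Sch}. Matrix representations of free algebras are used to force
nilpotency in \cite{Gub} as well.

The closest recent work is that of Sauer and Schesler \cite{SS}. They
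show that the infimal growth rates of $\EL_{2^n}(R)$ tend to $1$, and
they construct a Kazhdan group of non--uniform exponential growth, a
property which implies weak amenability. That group is not periodic, and
its construction uses the Grigorchuk group and a common quotient theorem
for acylindrically hyperbolic groups.

\section{Weakly amenable HNN--extensions}

\begin{lemma}\label{avg}
Let $G$ be generated by an element $t$ and a finite set $Y$. Suppose
that the sets $t^{-i}Yt^i$, $0\le i<n$, lie in one amenable subgroup
$H$. Then $\alpha(G,Y\cup\{t\})\le\sqrt{2/n}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform probability measure on a F\o lner set of $H$,
chosen so that $\|t^{-i}yt^i\nu-\nu\|_1\le 2/n$ for all $y\in Y$ and
$0\le i<n$. The probability measure
$\eta=\frac1n\sum_{i=0}^{n-1}t^i\nu$ on $G$ satisfies
$$
t\eta-\eta=\frac1n(t^n\nu-\nu),\qquad
y\eta-\eta=\frac1n\sum_{i=0}^{n-1}t^i(t^{-i}yt^i\nu-\nu).
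$$
Thus $\|s\eta-\eta\|_1\le2/n$ for all $s\in Y\cup\{t\}$. Since
$|\sqrt a-\sqrt b|^2\le|a-b|$ for $a,b\ge0$, the unit vector
$v=\sqrt\eta\in\ell^2(G)$ satisfies $\|sv-v\|^2\le2/n$ for all such $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HNN}]
Fix $n$ and a finite generating set $X$ of $A$, and put
$Y=\lambda^n(X)$. Since $\lambda$ and $\mu$ commute, the defining
relations give
$$
t^{-i}Yt^i=\lambda^{n-i}\mu^i(X)\subseteq A,\qquad 0\le i\le n.
$$
These sets together generate $A$, because iterating
$A=\lambda(A)+\mu(A)$ gives $A=\sum_{i=0}^n\lambda^{n-i}\mu^i(A)$. Hence
$Y\cup\{t\}$ generates $G$, and $\alpha(G)\le\sqrt{2/(n+1)}$ by Lemma
\ref{avg}. As $n$ is arbitrary, $\alpha(G)=0$.

Non--amenability is proved as in \cite{Osin}. Britton's lemma
\cite[Ch.~IV, Sec.~2]{LS} says that a word over $A\cup\{t^{\pm1}\}$
involving $t^{\pm1}$ is non--trivial in $G$ unless it has a subword
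$t^{-1}bt$ with $b\in\lambda(A)$ or $tbt^{-1}$ with $b\in\mu(A)$. Take
$a\in A$ outside $\lambda(A)\cup\mu(A)$. In a non--empty reduced word in
$t$ and $a^{-1}ta$, consecutive occurrences of $t$ with opposite
exponents are separated by $a^{\pm1}$. So these two elements generate a
free group of rank $2$.
\end{proof}

\section{Common quotients of matrix algebras}

Put $K=\mathbb F_7$. All algebras are associative $K$--algebras with
identity, and homomorphisms preserve the identity. We apply
homomorphisms to matrices entrywise and identify $M_m(M_k(R))$ with
$M_{mk}(R)$. An element is {\it algebraic} if it is a root of a
non--zero polynomial over $K$. Consider the free algebras
$$
\cA=K\langle x,y\rangle\ \subset\ \cB=K\langle x,y,z_0,z_1,z_2\rangle .
$$
We first show that each of them maps onto a matrix algebra over the
other.

\begin{lemma}\label{sigma}
There is an epimorphism $\sigma:\cA\to M_5(\cB)$ with $\sigma(x)^6=1$.
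\end{lemma}

\begin{proof}
Let $\sigma(x)=\mathrm{diag}(1,2,3,4,5)$. Let $\sigma(y)$ have the five
generators of $\cB$ on the diagonal and $1$ in all other positions. The
matrix units $E_{ii}$ are polynomials in $\sigma(x)$. The products
$E_{ii}\sigma(y)E_{jj}$ then give the remaining matrix units and the
generators of $\cB$.
\end{proof}

\begin{lemma}\label{key}
For every $m\ge 1$ and $g\in M_m(\cB)$ there are $k\ge1$ and an
epimorphism $\pi:\cB\to M_k(\cA)$ such that $\pi(g)$ is algebraic.
\end{lemma}

\begin{proof}
Let $q$ be the characteristic polynomial of the matrix of constant terms
of $g$. The entries of $h=q(g)$ have no constant terms, and it suffices
to make $\pi(h)$ nilpotent. Let $\bar h\in M_m(\cA)$ be obtained from
$h$ by setting $z_0=z_1=z_2=0$. Let $d$ bound the degrees of the entries
of $h$, and let $W$ be the set of words in $x,y$ of length at most $d$,
including the empty word.

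{\it 1) Choice of a functional.} Let $L\subseteq\cA$ be the span of all
products $ucv$, where $u,v\in W$ and $c$ is an entry of $\bar h^j$ for
some $j\ge0$. Let $I$ be the ideal of $\cA$ generated by $x$ and $y$.
The entries of $\bar h^j$ lie in $I^j$, so the image of $L$ in $\cA/I^n$
has dimension at most $nm^2|W|^2$. On the other hand,
$\dim\cA/I^n=2^n-1$. Hence we can fix $n$ and a non--zero linear map
$f:\cA\to K$ which vanishes on $L+I^n$.

{\it 2) Definition of $\pi$.} The set $J=\{a\in\cA : f(\cA a)=0\}$ is a
left ideal, and $I^n\subseteq J\subseteq\ker f$. So $V=\cA/J$ has finite
dimension $k\ge1$, and left multiplication gives a homomorphism
$\rho:\cA\to\End V$ with $\rho(I^n)=0$. Define $T\in\End V$ by
$T(a+J)=f(a)(1+J)$. Then
\begin{equation}\label{T}
T\rho(a)T=f(a)T\qquad\text{for all } a\in\cA.
\end{equation}
Identify $M_k(\cA)$ with $\cA\otimes_K\End V$, and put
\begin{gather*}
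\pi(x)=1\otimes\rho(x),\qquad \pi(y)=1\otimes\rho(y),\\
\pi(z_0)=1\otimes T,\qquad \pi(z_1)=x\otimes T,\qquad
\pi(z_2)=y\otimes T.
\end{gather*}

The operator $\rho(a)T\rho(b)$ sends $c+J$ to $f(bc)(a+J)$. By the
definition of $J$, the functionals $c+J\mapsto f(bc)$, $b\in\cA$, have
trivial common kernel, so they span $V^*$. Therefore the operators
$\rho(a)T\rho(b)$ span $\End V$. It follows that the image of $\pi$
contains $1\otimes\End V$, $x\otimes\End V$ and $y\otimes\End V$. Thus
$\pi$ is onto.

{\it 3) Nilpotency.} Write $\pi(h)=H+D$, where $H=\pi(\bar h)$ and
$D=\pi(h-\bar h)$. Then $H^n=0$, since $\rho(I^n)=0$. Every monomial
occurring in $h-\bar h$ involves some $z_i$. Let $u\in W$ be its part
before the first such letter and $v\in W$ its part after the last one.
By (\ref{T}), the image of the monomial has the form
$a\otimes\rho(u)T\rho(v)$ with $a\in\cA$. Hence, for $j\ge0$, each of
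the $m^2$ entries of $DH^jD$ is a sum of terms
$$
a\otimes\rho(u)\,T\rho(vcu')T\,\rho(v'),
$$
where $a\in\cA$, $u,v,u',v'\in W$, and $c$ is an entry of $\bar h^j$.
Since $vcu'\in L$, these terms vanish by (\ref{T}). So $DH^jD=0$ for all
$j\ge0$. Every product in the expansion of $(H+D)^{2n}$ contains either
$H^n$ or some $DH^jD$. Therefore $\pi(h)^{2n}=0$.
\end{proof}

Alternating the two lemmas produces the algebra we need.

\begin{theorem}\label{ring}
There is a quotient $R$ of $\cA$ in which $x^6=1$ and which has the
following properties.

1) Every element of $M_5(R)$ is algebraic.

2) For arbitrarily large $k$, we have $R\cong M_k(R')$, where $R'$ is a
non--zero quotient of $\cA$ depending on $k$.
\end{theorem}

\begin{proof}
Enumerate $M_5(\cA)=\{g_1,g_2,\ldots\}$. We define epimorphisms
$\theta_i:\cA\to M_{k_i}(\cA)$, starting with $k_0=1$ and
$\theta_0=\mathrm{id}$. Given $\theta_{i-1}$, apply Lemma \ref{key} to
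the matrix $\sigma\theta_{i-1}(g_i)$ over $\cB$. With the resulting $k$
and $\pi$, put $k_i=5kk_{i-1}$ and let $\theta_i$ be the composition
$$
\cA\stackrel{\theta_{i-1}}{\longrightarrow}M_{k_{i-1}}(\cA)
\stackrel{\sigma}{\longrightarrow}M_{5k_{i-1}}(\cB)
\stackrel{\pi}{\longrightarrow}M_{k_i}(\cA).
$$
Then $\theta_i(g_i)$ is algebraic. The kernels of the $\theta_i$
increase, and none contains $1$. So their union $N$ is a proper ideal,
and it contains $x^6-1$. The algebra $R=\cA/N$ satisfies 1). It is a
non--zero quotient of each $M_{k_i}(\cA)$. Since every ideal of
$M_{k_i}(\cA)$ consists of the matrices over an ideal of $\cA$, and
$k_i\ge5^i$, we obtain 2).
\end{proof}

We now pass to groups. In the next two lemmas, $R$ is any non--zero
quotient of $\cA$ and $m\ge3$. The group $\EL_m(R)$ is generated by the
matrices $e_{ij}(r)=1+rE_{ij}$, where $i\ne j$ and $r\in R$. It contains
$\EL_m(K)=\SL_m(K)$. For distinct $i,j,l$ we have
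\begin{equation}\label{St}
e_{ij}(r)e_{ij}(s)=e_{ij}(r+s),\qquad [e_{ij}(r),e_{jl}(s)]=e_{il}(rs).
\end{equation}
Consider the finite subgroups
$$
X_i=\{e_{i,i+1}(r)\; :\; r\in K+Kx+Ky\},\qquad i\in\mathbb Z/m\mathbb Z.
$$
They generate $\EL_m(R)$. Indeed, successive commutators with the
matrices $e_{j,j+1}(1)$ give all $e_{ij}(r)$ with $r\in\{1,x,y\}$, and
then (\ref{St}) gives all elementary matrices.

\begin{lemma}\label{small}
We have $\alpha(\EL_m(R))\le\sqrt{2/(m-1)}$.
\end{lemma}

\begin{proof}
Take a cyclic permutation matrix $t$ with $t^{-1}X_it=X_{i+1}$ for all
$i$, and change the sign of one entry, if necessary, so that
$t\in\SL_m(K)$. Then $t$ and $X_1$ generate $\EL_m(R)$. The conjugates
$t^{-i}X_1t^i$, $0\le i<m-1$, lie in the nilpotent group of upper
unitriangular matrices. Now apply Lemma \ref{avg}.
\end{proof}

The next lemma is a special case of \cite[Theorem 1.1]{EJ}. We include a
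proof.

\begin{lemma}\label{Kaz}
The group $\EL_m(R)$ has property (T).
\end{lemma}

\begin{proof}
Put $\varepsilon=1/\sqrt7$, $P_i=|X_i|^{-1}\sum_{g\in X_i}g$ and
$D_i=1-P_i$. In a unitary representation, $P_i$ is the orthogonal
projection onto the $X_i$--fixed vectors. We claim that
\begin{equation}\label{angle}
D_iD_{i+1}+D_{i+1}D_i\ge-\varepsilon(D_i+D_{i+1}).
\end{equation}
The group $\langle X_i,X_{i+1}\rangle$ is finite, and its commutators
are central. It suffices to check (\ref{angle}) in an irreducible
representation of this group, where the commutators act as scalars. Let
$Z\le X_{i+1}$ be the subgroup of elements whose action commutes with
that of $X_i$. If $Z=X_{i+1}$, then $D_i$ and $D_{i+1}$ are commuting
projections and (\ref{angle}) is clear.

Otherwise $Z$ has index at least $7$. An element
$g\in X_{i+1}\setminus Z$ sends $X_i$--fixed vectors to vectors on which
$X_i$ acts by a non--trivial character, so $P_igP_i=0$. Hence
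$$
\|P_iP_{i+1}\|^2=\|P_iP_{i+1}P_i\|\le|Z|/|X_{i+1}|\le\varepsilon^2.
$$
Any two orthogonal projections satisfy $\|P+P'\|\le1+\|PP'\|$, as one
sees by comparing $CC^*$ and $C^*C$ for the row $C=(P\ \ P')$. So
$B=D_i+D_{i+1}\ge1-\varepsilon$, and thus $B^2-B\ge-\varepsilon B$. This
is (\ref{angle}).

If $j\ne i\pm1$, then $X_i$ and $X_j$ commute, so $D_iD_j\ge0$.
Therefore $\Delta=\sum_iD_i$ satisfies
$$
\Delta^2=\Delta+\sum_{i<j}(D_iD_j+D_jD_i)\ge(1-2\varepsilon)\Delta .
$$
The spectrum of $\Delta$ thus lies in $\{0\}\cup[1-2\varepsilon,\infty)$,
and $1-2\varepsilon>0$. If there are almost invariant vectors, then $0$
belongs to the spectrum. Being isolated, it is an eigenvalue. An
eigenvector is fixed by every $X_i$, and hence by $\EL_m(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be given by Theorem \ref{ring}, and put $Q=\EL_5(R)$. It has
property (T) by Lemma \ref{Kaz}. Each $g\in Q$ is algebraic over the
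finite field $K$, so it has only finitely many distinct positive powers.
Thus $Q$ is periodic.

If $R\cong M_k(R')$, then $Q\cong\EL_{5k}(R')$. Indeed, a block
elementary matrix is a product of ordinary elementary matrices.
Conversely, an ordinary elementary matrix is either block elementary or,
by (\ref{St}), a commutator of two block elementary matrices. So for
arbitrarily large $k$, the group $Q$ contains $\SL_{5k}(K)$, and
$\alpha(Q)\le\sqrt{2/(5k-1)}$ by Lemma \ref{small}. Hence $Q$ is infinite
and weakly amenable. It is not amenable, since otherwise property (T)
would give a non--zero constant function in $\ell^2(Q)$.

Finally, let $a,b\in\SL_5(K)$ be the permutation matrices of the cycles
$(1\,2\,3)$ and $(3\,4\,5)$. We claim that $Q$ is generated by
$$
a\,e_{45}(x)\qquad\text{and}\qquad b\,e_{12}(y).
$$
In each product the factors commute, the first has order $3$, and the
order of the second divides $7$. So the subgroup generated by the two
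products contains all four factors. Now $a$ and $b$ generate the
alternating group of degree $5$, which is $2$--transitive. Hence the
subgroup contains all $e_{ij}(x)$ and $e_{ij}(y)$. Since $x^6=1$, every
element of $R$ is a sum of non--empty products of $x$ and $y$. By
(\ref{St}), the subgroup contains all elementary matrices.
\end{proof}

\begin{remark}
The group in \cite{Osin} is obtained as a common quotient of all
non--elementary hyperbolic groups. We neither use nor reprove that
auxiliary result. Its role is played here by Theorem \ref{ring}, which
makes $Q$ a common quotient of the groups $\EL_m(\cA)$ for infinitely
many $m$.
\end{remark}

\end{document}
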